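# Two-variable definability of regular tree languages is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-variable first-order logic on finite unranked ordered trees, with the child, descendant, next-sibling and following-sibling relations. This logic has the expressive power of navigational XPath. Place and Segoufin showed that definability of a regular tree language is decidable when only the descendant and following-sibling relations are allowed. We prove decidability for the full signature. To this end, we characterize the languages which are not definable by the existence of certificates of arbitrary quality, and we reduce this existence to a boundedness problem on words. The main tool is a substitution argument in which each subtree of a node is exchanged in a context of its own.

## 1 Introduction

A logic over words or trees is considered well understood when one can decide whether it defines a given regular language. For two-variable first-order logic $\mathrm{FO}^2$ over words, this was achieved by Thérien and Wilke [17], with and without successor. The levels of its quantifier alternation hierarchy were shown decidable by Kufleitner and Weil [12] and by Krebs and Straubing [9]. Kufleitner and Lauser [11] added the successor, and Place [14] covered many other signatures.

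Over trees, $\mathrm{FO}^2$ is the logic of the node tests of navigational XPath, as shown by Marx and de Rijke [13]. Its satisfiability problem has been analysed in detail [1], but much less is known about definability. Algorithms exist for some downward temporal logics [4] and for first-order logic without the descendant relation [2]. Bojańczyk [3] gave one for the temporal logic with descendant and ancestor modalities. The closest result is due to Place and Segoufin [15], who decide definability in $\mathrm{FO}^2$ with descendant and following sibling. They leave open the addition of the two successor relations, that is, the case of navigational XPath itself.

We solve this problem. On words, a successor relation is usually removed by a delay theorem [16], which pumps idempotent factors. This does not apply directly to trees. Whether a piece of a path is idempotent depends on the states of the subtrees hanging from it, and a formula need not be able to compute these states.

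Our starting point is the proof of Kufleitner and Weil [12], which builds on Klíma [8] and on Kufleitner and Lauser [10]. They factor two equivalent words at positions found by scanning from the left and from the right. They then substitute one factor at a time, along a chain whose links are justified by different congruences. We factor sequences of siblings by such scans (Lemma 17), and we substitute subtrees along chains whose links are justified by different contexts (Lemma 10).

We also borrow from [3, 15] the idea of a path which displays all local patterns, and from [15] the observation that a subtree may be replaceable in the middle of a sequence of siblings but not near its ends. The passage to limits follows the profinite approach to boundedness [18], with chains in the sense of Conley [6]. The algorithm relies on a theorem of Colcombet [5].

## 2 Preliminaries

### 2.1 Trees and types

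Trees are finite, ordered, unranked, and labeled by a finite alphabet $A$. A *context* is a tree with one hole at a leaf. We write $UV$ and $Ut$ for substitution into the hole. A *step* is a context whose hole is a child of the root.

The eight *axes* are child, descendant, next sibling, following sibling, and their converses. All nodes have the same *$0$-type*. The *$(i+1)$-type* of a node consists of its label and, for each axis, the set of $i$-types of the nodes reached along this axis. The label and the sets for child and descendant form the *inner part*. The rest is the *outer part*. A type $\theta$ determines its truncations $\theta|i$.

We write $\mathrm{tp}_i(U,t)$ for the $i$-type of the root of $t$ in $Ut$, and we say that $U$ and $t$ *admit* this type.

**Lemma 1.** *Let $x$ and $x'$ have the same $i$-type. If the subtree at $x$ is replaced by the subtree at $x'$, every node keeps the $i$-type it had in its tree of origin.*

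*Proof.* By induction on $i$. From outside the subtree, one only sees the $(i-1)$-type of its root and the set of $(i-1)$-types below this root. From strictly inside, one only sees of the outside the set of $(i-1)$-types above the root. These data belong to the common $i$-type. The root takes its outer part from $x$ and its inner part from $x'$. ∎

We use the following consequences freely. If $U$ and $t$ both admit the $i$-type $\theta$, then $\mathrm{tp}_i(U,t)=\theta$. The $i$-types within $U$ then depend only on $U$ and $\theta$, and those within $t$ only on $t$ and $\theta$. In particular, the set $\mathrm{Desc}_i(\theta,t)$ of $i$-types of the proper descendants of the root of $t$ is well defined. The outer part of $\mathrm{tp}_{i+1}(U,t)$ depends only on $U$ and $\theta$, and its inner part only on $t$ and $\theta$.

### 2.2 Logic

A tree language is *definable* if it is defined by an $\mathrm{FO}^2$ sentence with label predicates and the relations child, descendant, next sibling and following sibling. This holds if and only if, for some $n$, membership depends only on the $n$-type of the root. Indeed, each of the possible relative positions of two nodes is a union of compositions of axes, so the usual translation of $\mathrm{FO}^2$ into modal logic applies [7, 13].

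Likewise, a word language is definable in $\mathrm{FO}^2[<,+1]$ if and only if, for some $n$, membership depends only on the set of $n$-types of the positions, taken for the four horizontal axes [7]. This property is decidable [17].

*Cost monadic logic* extends monadic second-order logic by predicates $|X|\le N$, which may only occur positively. Here $N$ is a single integer parameter.

**Theorem 2** (Colcombet [5]). *Given a cost monadic sentence, one can decide whether there is a value of $N$ for which it holds on all finite words.*

### 2.3 Automata

Fix a regular tree language $L$. Two trees have the same *state* if no context puts exactly one of them into $L$. The set $Q$ of states is finite and computable. We assume $|Q|\ge2$, since $L$ is trivial otherwise. The state of $a(t_1\cdots t_r)$ is $\delta_a(q_1\cdots q_r)$, where $q_i$ is the state of $t_i$. Fix a morphism $\eta$ from $Q^*$ to a finite monoid which recognizes all the languages $\delta_a^{-1}(q)$.

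A *token* is a pair of distinct states. Contexts act on states, and componentwise on pairs. A set of tokens is *connected* if each of its members is mapped to each other one by some context.

We call $L$ *horizontally definable* if every $\delta_a^{-1}(q)$ is definable in $\mathrm{FO}^2[<,+1]$.

**Lemma 3.** *If $L$ is definable, then it is horizontally definable.*

*Proof.* Otherwise, for each $n$ there are words $u,v$ with the same set of $n$-types and with $\delta_a(u)\ne\delta_a(v)$. Replace each state by a fixed tree. Put $a(u)$ and $a(v)$ into a context which sends exactly one of them into $L$. By induction on $i\le n$, positions with the same $i$-type in the words yield children with the same $i$-type, and the two parents have the same $i$-type. By Lemma 1, the two roots have the same $n$-type. ∎

### 2.4 Certificates

All notions of this subsection depend on an integer $K\ge1$. They also involve a constant $c$, computed from $L$ in Section 3.4.

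**Colors.** A *label* is a pair $(S,D)$ of a nonempty set of states and a set of tokens, with $|S|=1$ if $D=\emptyset$. Labels are ordered by inclusion. Informally, subtrees with states in $S$ can be exchanged unnoticed at a place where all tokens of $D$ are available.

A rooted tree labeled by a finite poset is *reduced* if labels strictly decrease along edges and sibling subtrees are never isomorphic. There are finitely many reduced trees over a given poset. An *embedding* is a map which preserves labels and the descendant-or-equal order.

A *palette* $F$ is a disjoint union of non-isomorphic reduced trees of labels, such that the subtree $F_f$ at any node $f$ is isomorphic to a component of $F$. We identify $F_f$ with this component when convenient. Nodes are called *colors*, and $g\le f$ means $g\in F_f$. The label of $f$ is $(S_f,D_f)$, and $(S_B,D_B)$ is the label of the root of a component $B$. A color or component is *live* if its set of tokens is nonempty, and *frozen* otherwise. Frozen colors are leaves.

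**Monomials.** A *block* is a nonempty word of colors. Blocks of equal length are ordered letterwise. A *window* is a triple $(u,v,w)$, where $v$ is a block and each of $u,w$ is either empty or a block of length at least $K$. Windows are ordered componentwise.

A *monomial* is a word whose symbols are windows, called *fixed symbols*, and *stars* $\Omega^*$, where $\Omega$ is a nonempty set of windows. A sequence of blocks $v_1,\dots,v_r$ is an *instance* of the monomial if the triples $(v_{i-1},v_i,v_{i+1})$, with $v_0$ and $v_{r+1}$ empty, can be assigned in order to its symbols as follows:

- a fixed symbol receives exactly one triple, which lies below it;
- a star $\Omega^*$ receives any number of triples, each below a member of $\Omega$.

A monomial $M'$ *refines* $M$ if the symbols of $M'$ can be assigned to those of $M$ in the same way. Here a star $\Omega'^*$ may only be assigned to a star $\Omega^*$ such that each member of $\Omega'$ lies below a member of $\Omega$.

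A monomial is *flanked* if each star $\Omega^*$ is immediately preceded, and immediately followed, by $K$ consecutive *flank factors*. In a flank factor, every window lies below a member of $\Omega$, and for every $\omega\in\Omega$ some fixed symbol lies below $\omega$.

A *filling* of a word of colors replaces each color $g$ by a state in $S_g$. In a *marked filling*, one position is left open. Given a letter $a$, a marked filling of an instance acts on states and tokens through $\delta_a$. A monomial is *supported* for $(a,S,D)$ if the following hold.

- **(S1)** Each state in $S$ is the value of a filling of an instance.
- **(S2)** Let $\omega$ be a window of some symbol, $p$ a position of $\omega$ with color $g$, and $d'\in D_g$. Then some instance has $\omega$ itself among the triples assigned to this symbol, and has a filling marked at $p$ which maps $d'$ into $D$.
- **(S3)** Each token in $D$ is the image of a token in some $D_g$ under a filling of an instance, marked at a position of color $g$.

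**Rules and overlays.** A *rule* for a live component $B$, over a forest of colors, consists of a letter $a$, a list of at most $c$ blocks, and a flanked monomial $M_f$ for each live $f\in B$. We require that $M_f$ is supported for $(a,S_f,D_f)$ and that $M_g$ refines $M_f$ if $g\le f$. All windows and instances involved are made of listed blocks. A *system* consists of one rule over $F$ for each live component of $F$.

Let $f,g$ be live colors, and let $B,B'$ be live components which embed into $F_f$ and $F_g$, respectively. An *overlay* on a system, from $(f,B,q)$ to $(g,B',q')$, consists of:

- a rule for $B$ over the union of $F$ and a fresh copy of $B'$. It has the same letter as the rule containing $M_f$, and its root monomial refines $M_f$ once all fresh colors are replaced by $g$;
- a marked filling of an instance of this root monomial which maps $q'$ to $q$. The marked position carries the root of the fresh copy.

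We define a graph $\Gamma$ on the pairs $(B,q)$, where $B$ is a live component and $q\in Q$ is arbitrary.

- **(E1)** An overlay from $(f,B,q)$ to $(g,B',q')$ gives an edge $(B,q)\to(B',q')$.

Further edges come from sequences of at least $K$ consecutive overlays, on arbitrary systems, leading from $(f,B,q)$ to $(g,B',q')$, where $f$ and $g$ are roots.

- **(E2)** Such a sequence gives an edge $(F_f,q)\to(B',q')$.
- **(E3)** It also gives an edge $(B,q)\to(F_g,q')$.

A palette is a *$K$-certificate* if its set of tokens is connected and the following hold.

- **(C1)** There is one system on which, for all live $f$ and all $q\in S_f$, there is an overlay from $(f,F_f,q)$ to some $(g,F_g,q')$ with $q'\in S_g$.
- **(C2)** Each live component $B'$ occurs in the target $(g,B',q')$ of some overlay.
- **(C3)** There are a component $B_*$ and a token $d_*=(q_*,q'_*)\in D_{B_*}$ with $q_*\in S_{B_*}$ such that, in $\Gamma$, all vertices $(B,q)$ with $q\in S_B$ are reachable from each other, and $(B_*,q_*)$ is reachable from $(B_*,q'_*)$.

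For example, the language of true Boolean formulas over $\wedge,\vee$ has a certificate with a single color $f$, where $S_f=\{0,1\}$ and $D_f=\{(0,1)\}$. Its two rules have the letters $\wedge$ and $\vee$ and the single block $ff$.

## 3 Definability in $\mathrm{FO}^2$ is decidable

**Theorem 4.** *It is decidable whether a given regular tree language is definable in $\mathrm{FO}^2$ with child, descendant, next sibling and following sibling. If so, a defining sentence can be computed.*

The theorem rests on three propositions.

**Proposition 5.** *If $L$ has a $(2n+1)$-certificate, $n\ge1$, then there are two trees whose roots have the same $n$-type and exactly one of which is in $L$.*

**Proposition 6.** *If $L$ is horizontally definable but not definable, then it has a $K$-certificate for every $K$.*

**Proposition 7.** *It is decidable whether $L$ has a $K$-certificate for every $K$.*

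*Proof of Theorem 4.* By Lemma 3 and Propositions 5 and 6, $L$ is definable if and only if it is horizontally definable and, for some $K$, has no $K$-certificate. Both conditions are decidable. A defining sentence is found by enumeration, since equivalence of regular tree languages is decidable. ∎

### 3.1 Lemmas on substitution

In this subsection and the next, we fix $n$ and a $K$-certificate with $K=2n+1$. Throughout, $j\le n$.

A *loop* is a context which maps $d_*$ to itself. By (S3) and connectedness, there is a loop $E$ with at least $n$ steps.

A *frame* is a pair $(C,b)$, where $b$ is a tree with state $q_*$ and the context $C$ accepts exactly one of $q_*,q'_*$. Its *spine nodes* are the nodes on the path from the root to the hole of $W$, ends included, in the trees $CWb$ for all loops $W$. The frame has *order $j$* if, for each $i<j$, all spine nodes have the same set $\mathrm{Anc}_i$ of $i$-types of ancestors and the same set $\mathrm{Des}_i$ of $i$-types of descendants.

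**Lemma 8.** *Let $(C,b)$ have order $j$.*

1. *Let $W_1W_2$ be a loop whose two factors have at least $j$ steps. In $CW_1W_2b$, the $j$-type of the root of $W_2b$ depends only on the last $j$ steps of $W_1$ and the first $j$ steps of $W_2$.*
2. *There is a loop $\Pi$, beginning and ending with $E$, such that $(C\Pi,\Pi b)$ has order $j+1$.*

*Proof.* We prove (1) for all $i\le j$ by induction. By Lemma 1, the $i$-types within a step are determined by the step and the $i$-types at its two ends. So the $i$-types of the parent, siblings and children of the node are determined by $i+1$ steps on each side. The two remaining sets are $\mathrm{Anc}_i$ and $\mathrm{Des}_i$.

For (2), consider the trees $CE(EW_1E)\cdots(EW_rE)Eb$ with loops $W_i$. By (1), all brackets begin and end at nodes of one fixed $j$-type. Hence the $j$-types within a bracket depend only on this bracket, and those within $CE$ and $Eb$ are fixed. Choose the $W_i$ so that the brackets display every $j$-type which any bracket can display, both on the spine and altogether. Let $\Pi=E(EW_1E)\cdots(EW_rE)E$. Then $C\Pi W\Pi b$ has the above form. A spine node of $W$ has all these spine types above it and all these types below it. ∎

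Fix a frame of order $j$. An *upper $d$-context* is a context $CEU$ where $U$ maps $d$ to $d_*$. A *lower $d$-tree* is a tree $VEb$ where $V$ maps $d_*$ to $d$.

Let $\Theta_i(D)$ be the set of $i$-types which, for each $d\in D$, are admitted by some upper $d$-context. If a type in $\Theta_i(D)$ is admitted by a lower $d$-tree with $d\in D$, then it is the type of a spine node.

We write $t\approx_{D,j}t'$ if $t$ and $t'$ admit the same members of $\Theta_i(D)$ for all $i\le j$. This equivalence becomes coarser as $D$ grows. It holds whenever $t$ and $t'$ have the same $j$-type in all upper $d$-contexts, for one $d\in D$.

**Lemma 9.** *If for all $i\le j$ every member of $\Theta_i(D)$ admitted by $t$ is admitted by $t'$, then $t\approx_{D,j}t'$.*

*Proof.* Let $t'$ admit $\theta\in\Theta_{i+1}(D)$, with $i<j$. By induction, $t$ admits $\theta|i$. Thus $t$ receives the same $(i+1)$-type $\theta'$ in all contexts $U$ which admit $\theta$. So $\theta'\in\Theta_{i+1}(D)$, and $t'$ admits $\theta'$. Hence $\theta'=\mathrm{tp}_{i+1}(U,t')=\theta$. ∎

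A *$j$-realization* of a forest of colors assigns to each color $g$ a set $\mathcal T_g$ of trees, such that:

- $\mathcal T_g\subseteq\mathcal T_f$ if $g\le f$, and $\mathcal T_g$ is a singleton if $g$ is frozen;
- $\mathcal T_g$ contains a tree of each state in $S_g$ and a lower $d$-tree for each $d\in D_g$;
- all members of $\mathcal T_g$ are $\approx_{D_g,j}$-equivalent.

A triple of sequences of trees *fits* a window if the lengths agree and each tree lies in the set of the color at its position. An *$M$-tree* is a tree with the letter of the rule at its root, whose children can be cut into blocks so that the triples fit the symbols of $M$ in order, as for instances. Each child is central in one triple, and so it receives a color from a window of $M$.

**Lemma 10.** *Let $M$ be flanked and supported for $(a,S,D)$, and fix a $j$-realization of its colors. If one $M$-tree admits $\theta\in\Theta_j(D)$, then all $M$-trees admit $\theta$. Under $\theta$, they all have the same set of $j$-types of children, and a child of color $g$ has its $j$-type in $\Theta_j(D_g)$.*

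*Proof.* A position of a window is *$i$-deep* unless it is among the first $i$ letters of the left block or the last $i$ letters of the right block. The *$i$-zone* of a star consists of the star and the $K-2i$ nearest flank factors on each side. Let $U$ range over the contexts which admit $\theta$, and let $t$ range over the $M$-trees. We prove the following by induction on $i\le j$.

- **(a)** $\mathrm{tp}_i(U,t)=\theta|i$.
- **(b)** At an $i$-deep position $p$ of a fixed symbol, the $i$-type of the child is independent of $U$ and $t$.
- **(c)** Let $\Omega^*$ be a star, $\omega\in\Omega$, and $p$ an $i$-deep position of $\omega$. One and the same $i$-type is found at $p$ in all triples which fit $\omega$ and are assigned to the $i$-zone.
- **(d)** The types in (b) and (c) lie in $\Theta_i(D_g)$, where $g$ is the color at $p$.

The case $i=0$ is trivial. Assume the claims for some $i<j$.

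By (c), the $i$-types of the children assigned to a star also occur at fixed symbols of the adjacent flank factor, on either side. Hence the set of $i$-types to the left of a child is contributed by the fixed symbols alone, and so is the set to its right. These two sets are thus determined for a child at a given place in a fixed symbol. They are also constant throughout a star and its $K-2i-1$ nearest factors on each side, because the next factor displays all $i$-types of the $i$-zone.

Let $y,y'$ be two children compared in (b) or (c) for $i+1$. They lie in the central block or next to it. So either both are at the same place in a fixed symbol, or both are in the region just described for one star. They therefore see the same $i$-types to the left and to the right. Their next and previous siblings are at $i$-deep positions of the same window, or are missing for both. By (a), their parents and ancestors also show the same $i$-types. So their $(i+1)$-types have the same outer part.

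Let $s,s'\in\mathcal T_g$ be their subtrees, and let $d'\in D_g$. By (S2), there is an $M$-tree with $s$ at position $p$ of the window, whose step above $s$ maps $d'$ to some $d\in D$. Put this tree into an upper $d$-context which admits $\theta$. Then $s$ lies in an upper $d'$-context. There it has the same $i$-type and the same outer part as at $y$, hence the same $(i+1)$-type. As $d'$ was arbitrary, the $(i+1)$-type of $y$ lies in $\Theta_{i+1}(D_g)$. Thus $s'$ admits it, and $y'$ has the same inner part as $y$. This proves (b), (c) and (d).

It follows that all $M$-trees have the same set of $(i+1)$-types of children. This set and the letter $a$ determine the inner part at the root of $t$. The outer part is that of $\theta|(i+1)$, which gives (a). ∎

The next lemma gains one unit of precision, going up or going down.

**Lemma 11.** *Let $M$ be as in Lemma 10, and let $i<n$.*

1. *Fix an $i$-realization. If two $M$-trees $t,t'$ satisfy $\mathrm{Desc}_i(\theta,t)=\mathrm{Desc}_i(\theta,t')$ for all $\theta\in\Theta_i(D)$ which they admit, then $t\approx_{D,i+1}t'$.*
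2. *Fix an $i$-realization in a frame of order $i+1$. Let an $M$-tree be placed with an $i$-type in $\Theta_i(D)$. Let $y$ be a child of color $g$ whose ancestors have the set of $i$-types $\mathrm{Anc}_i$. Then the $(i+1)$-type of $y$ is in $\Theta_{i+1}(D_g)$.*

*Proof.* For (1), let $\mathrm{tp}_{i+1}(U,t)\in\Theta_{i+1}(D)$. By Lemma 10, $t'$ has the same $i$-type in $U$ and the same $i$-types of children. By assumption it has the same $i$-types of descendants. So the $(i+1)$-types agree.

For (2), let $d'\in D_g$. Place the subtree of $y$ in an upper $d'$-context, as in the proof of Lemma 10. The $i$-types of the node, its parent and its siblings agree with those at $y$. A lower $d'$-tree in $\mathcal T_g$ admits the same $i$-type, so the ancestors in this context have the set $\mathrm{Anc}_i$. Hence the context admits the $(i+1)$-type of $y$. ∎

We *apply a rule* for $B$ to a $j$-realization as follows. For live $f$, let $\mathcal T_f$ be the set of all $M_f$-trees. For frozen $f$, take one member of the parent's set which has the right state. By refinement, (S1), (S3) and Lemma 10, this is a $j$-realization of $B$. When applying a system, we keep the trees of the frozen components.

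An overlay from $(f,B,q)$ to $(g,B',q')$ thus turns $j$-realizations $\mathcal R$ of $F$ and $\mathcal R'$ of $B'$ into $j$-realizations of $F$ and of $B$. The marked filling turns a root member $t'$ of $\mathcal R'$ with state $q'$ into a root member $Vt'$ with state $q$, where $V$ is a step.

Call $\mathcal R'$ and $\mathcal R$ *$i$-close at $g$* if the root members of $\mathcal R'$ are $\approx_{D_g,i}$-equivalent to the members of $\mathcal T_g$. Adding these root members to $\mathcal T_g$ and to the sets above it then gives an $i$-realization, the *enlargement* of $\mathcal R$. Over the enlargement, the new root members for $B$ are $M_f$-trees.

**Lemma 12.** *If the realizations are $i$-close at $g$, then after the overlay they are $\min(i+1,j)$-close at $f$.*

*Proof.* For $i=j$, use Lemma 10. For $i<j$, take $d\in D_B\subseteq D_f$ and a lower $d$-tree from each of the two new sets. Both are $M_f$-trees over the enlargement. Under any type in $\Theta_i(D_f)$ which they admit, their descendants have the set $\mathrm{Des}_i$. By Lemma 11(1), they are $\approx_{D_f,i+1}$-equivalent. The other members follow by transitivity. ∎

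Let $t$ and $t'$ be root members of realizations of $B$ and $B'$. We say that $t$ *carries* $t'$ if $t=Vt'$ for a context $V$ and, whenever $t$ is placed with a type in $\Theta_j(D_B)$, the subtree $t'$ receives a type in $\Theta_j(D_{B'})$. This relation is transitive.

**Lemma 13.** *Suppose that $F$ has a $j$-realization.*

1. *Let $(B',q')$ be reachable from $(B,q)$ in $\Gamma$. Every root member of state $q'$ of a $j$-realization of $B'$ is carried by a root member of state $q$ of some $j$-realization of $B$.*
2. *For every $j$-realization of $B_*$, some upper $d_*$-context gives its root members a common type in $\Theta_j(D_{B_*})$.*

*Proof.* For (1), it suffices to treat one edge. Let $t'$ be the given member. For (E1), apply the overlay and Lemma 10.

For the other edges, let the overlays lead from $(f,B,q)$ to $(g,B',q')$. For (E2), apply them from the bottom up, starting with any $j$-realization of $F$. This yields a root member $Vt'$ for $B$ which carries $t'$. By Lemma 12, the two final realizations are $j$-close at $f$. So $Vt'$ can be added to $\mathcal T_f$.

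For (E3), $t'$ belongs to a realization of the component $F_g$. Extend it to $F$ and pull it back to $B'$ along the embedding. These two realizations are $j$-close, and they remain so when we apply the overlays. Let $t''$ be a root member for $B'$, and let $V$ be the product of the marked steps. Then $Vt''$ is a root member for $B$.

Place $Vt''$ with a type in $\Theta_i(D_B)$, where $i\le j$. By Lemma 10, the nodes on the path to $t''$ have $i$-types of spine nodes. So their ancestors have the sets $\mathrm{Anc}_{i'}$ for $i'<i$. We can therefore apply Lemma 11(2) along this path, to the monomials of the systems and the enlarged realizations. Starting from precision $0$, we find that $t''$ receives a type in $\Theta_i(D_g)$. The tree $t'$ admits this type, so it can replace $t''$. By Lemma 9, $Vt'\approx_{D_B,j}Vt''$. Hence $Vt'$ can be added to the root set for $B$, and it carries $t'$.

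For (2), use (C2) to stack $j$ rules above the given realization, each having the root of the previous component among its colors. By (S2), there are marked steps which map $d_*$ successively to tokens of these components. Let $V$ be their product, and put an upper context $U$ for the last token on top. Then $UV$ is an upper $d_*$-context. Fill it with a lower $d_*$-tree from the given root set. All nodes on the path through $V$ are spine nodes. Applying Lemma 11(2) $j$ times gives a type in $\Theta_j(D_{B_*})$, which all root members admit. ∎

### 3.2 Proof of Proposition 5

We show by induction on $j\le n$ that some frame of order $j$ has a $j$-realization of $F$. For $j=0$, take any frame, and take all trees for the live colors. Let $j<n$.

A $j$-realization survives the passage from $(C,b)$ to $(C\Pi,\Pi b)$. Indeed, the new upper contexts are among the old ones. By Lemma 8(1), the new lower tree $VE\Pi b$ has the same $j$-type as $VEb$ in each of them, so it can be added. Thus there are frames of order $j+1$ with a $j$-realization $\mathcal R_0$ of $F$. We choose one for which $\mathrm{Des}_j$ is as large as possible.

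**Step 1: choosing trees.** Let $\mathcal R_0,\dots,\mathcal R_{j+1}$ be obtained by applying the system of (C1) repeatedly. Let $f$ be live and $q\in S_f$. Follow $j+1$ overlays of (C1), from $(f,F_f,q)$ to some $(g,F_g,q')$. By (C3) and Lemma 13(1), some $j$-realization of $F_g$ has a root member of state $q'$ which carries a lower $d_*$-tree.

Apply the overlays to this realization, alongside $\mathcal R_0,\dots,\mathcal R_j$. We obtain a root member $t=t_{f,q}$ of a $j$-realization of $F_f$. It has state $q$ and carries a lower $d_*$-tree. Hence $\mathrm{Desc}_j(\theta,t)\supseteq\mathrm{Des}_j$ for all $\theta\in\Theta_j(D_f)$ admitted by $t$. We call $\mathrm{Desc}_j(\theta,t)\setminus\mathrm{Des}_j$ the *excess*.

**Step 2: the excess does not depend on $\theta$.** Consider a tree produced by a rule from a $j$-realization, placed with a type in $\Theta_j(D)$ for its set $D$ of tokens. A child of live color has the $j$-type of a spine node, which lies in $\mathrm{Des}_j$. A child of frozen color contributes nothing to the excess. Indeed, by (b) and (c) above, a lower tree produced by the same monomial has a child with the same subtree and the same $j$-type. So the excess of the tree is the union of the excesses of its live children.

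If two placements agree to precision $i<j$, then each live child has the same $(i+1)$-type in both, since its ancestors have the set $\mathrm{Anc}_i$ in both. It follows that the nodes of $t$ reached through $j$ live children have $j$-types independent of $\theta$. The excess of $t$ is the union of their excesses.

**Step 3: the excess is empty.** By (C3) and Lemma 13(1), $t$ is carried by a root member $t^*$ of state $q_*$ of a $j$-realization of $B_*$. Let $t_0$ be a lower $d_*$-tree in the same set. By Lemma 13(2), an upper $d_*$-context $CEW^*$ gives $t^*$ and $t_0$ a common type $\theta^*\in\Theta_j(D_{B_*})$. Let $b'=EW^*t^*$.

For every loop $W$, the root of $t_0$ has type $\theta^*$ in $CWEW^*t_0$, by Lemma 8(1). Replacing $t_0$ by $t^*$ therefore preserves all $j$-types above it. Consequently, $(C,b')$ has order $j$, and $VEb'$ has the same $j$-type as $VEb$ in all upper contexts. So $(C,b')$ has a $j$-realization of $F$.

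Now pass to order $j+1$ by Lemma 8(2). In the resulting frame, $t^*$ still has type $\theta^*$. The new set $\mathrm{Des}_j$ thus contains $\mathrm{Desc}_j(\theta,t)$ for some $\theta\in\Theta_j(D_f)$. By maximality, the excess is empty.

**Step 4: the new realization.** By Lemma 12, each realization used to build $t_{f,q}$ is $j$-close to $\mathcal R_j$ after $j$ overlays. Enlarge $\mathcal R_j$ by all of them at once. For live $f$, let $\mathcal T_f$ consist of the trees $t_{g,q}$ and of the lower $d$-trees of $\mathcal R_{j+1}$ at $g$, for all live $g\le f$, $q\in S_g$ and $d\in D_g$.

These are $M_f$-trees over the enlargement. Under every type in $\Theta_j(D_f)$ which they admit, their descendants have the set $\mathrm{Des}_j$. By Lemma 11(1), they are $\approx_{D_f,j+1}$-equivalent. Choosing singletons for the frozen colors as before, we get a $(j+1)$-realization.

**Concluding the proof.** Let $j=n$. By (C3) and Lemma 13(1), some $n$-realization of $B_*$ has a root member of state $q'_*$. It also has one of state $q_*$. By Lemma 13(2), they have the same $n$-type in an upper $d_*$-context. The two resulting trees have roots of the same $n$-type, and exactly one of them is in $L$. ∎

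### 3.3 Critical types

In this subsection and the next, $L$ is horizontally definable but not definable.

A *limit type* is a sequence $\tau=(\tau|i)_i$ of types of nodes, each the truncation of the next. Limit types form a compact metric space, in which points are close if they agree to a large depth. We use the same language for finite types of large depth.

We call $\sigma$ a *child type* of $\tau$ if $(\tau,\sigma)$ is a limit of types of pairs (parent, child), and similarly for the other axes. These relations are closed, and the descendant relation is transitive. A limit type has at most one parent type, one next sibling type and one previous sibling type.

A type is *critical* if it is admitted by some $U,s,t$ such that $Us$ and $Ut$ have different states. A limit type is critical if all its truncations are. Critical limit types form a closed set, which contains the ancestor types of its members. This set is nonempty. Otherwise no $n$-type would be critical for some $n$, and $L$ would be definable.

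**Values.** Write $[x]_k$ for the $2k$-type of $x$, and call $x$ *$k$-critical* if $[x]_k$ is critical. We define states $\mathrm{val}_k(x)$ by induction on $k$, and from the leaves up.

- If $x$ is $k$-critical and has label $a$, apply $\delta_a$ to the values of its children. In particular, $\mathrm{val}_0$ is the state.
- Otherwise let $m\le k$ be least such that $\theta=[x]_m$ is not critical. Set $\mathrm{val}_k(x)=\mathrm{val}_{m-1}(x_\theta)$, where $x_\theta$ is a node of type $\theta$ chosen once and for all.

In the second case the value depends only on $[x]_k$, and we write it $\chi([x]_k)$. The map $\chi$ extends to a locally constant map on the non-critical limit types.

Let $G_k$ be the graph whose vertices are the pairs $([x]_k,\mathrm{val}_k(x))$. It has an edge from the pair of each $k$-critical node to the pair of each of its children. By Lemma 1, every path in $G_k$ is realized along a branch of a tree.

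**Lemma 14.**

1. *The value $\mathrm{val}_k$ of the root of a tree is the state of the tree.*
2. *Truncation is a graph morphism from $G_{k+1}$ to $G_k$. Each vertex of $G_{k+1}$ has the form $([x]_{k+1},\mathrm{val}_k(x))$.*
3. *Every critical limit type has a critical child type.*

*Proof.* In the subtree at a node $x$, consider the topmost nodes $y$ which are not $(k+1)$-critical. Whenever $y$ is $k$-critical, replace its subtree by that of $x_\theta$, where $\theta=[y]_{k+1}$. This preserves the types $[\cdot]_{k+1}$ and the state of the whole tree. At all nodes of the subtree which are not strictly below some $y$, the new $\mathrm{val}_k$ is the old $\mathrm{val}_{k+1}$. This gives (2), and (1) by induction.

Suppose that $\tau$ violates (3). By compactness, there is $k$ such that no child of a node close to $\tau$ is $k$-critical. Let $U,s,t$ witness the criticality of a deep truncation of $\tau$. The values $\mathrm{val}_k$ of the children of $s$ and $t$ are given by $\chi$. So they form two words with the same types up to any depth prescribed in advance. By horizontal definability, the roots of $s$ and $t$ have the same value. Then so do the roots of $Us$ and $Ut$, contradicting (1). ∎

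Preorder the limit types by "equal to or a descendant type of". By compactness, there is a minimal class $Z$ of critical types. It is closed. By Lemma 14(3), all its members are descendant types of each other. Let $X$ be the closed set of child types of members of $Z$. Then $Z\subseteq X$, since the parent type of a member of $Z$ lies between two members. No member of $X\setminus Z$ is critical.

Let $P$ be the set of pairs in $Z\times Q$ all of whose truncations $p|k$ are vertices of $G_k$. Let $R$ be the set of $p\in P$ such that, for all $k$ and all $p'\in P$, there is a nonempty path from $p'|k$ to $p|k$. Finally, let
$$\hat R=R\cup\{(\sigma,\chi(\sigma)) : \sigma\in X\setminus Z\}.$$

A *marked row* is a node with one marked child and a state for each other child. It induces a map $Q\to Q$. A sequence of marked rows *converges* to $(\tau,\sigma,\varphi)\in Z\times Z\times Q^Q$ if:

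- the types of the nodes tend to $\tau$, and those of the marked children tend to $\sigma$;
- the induced maps equal $\varphi$;
- all accumulation points of the pairs (type, state) of unmarked children lie in $\hat R$.

We then have *edges* $(\tau,\varphi(q))\to(\sigma,q)$ for all states $q$, and likewise for tokens. These relations are closed. A pair $p$ is *chained* to $p'$ if, for every precision, there is a nonempty sequence of edges leading from $p$ to $p'$ in which all required equalities of endpoints hold up to this precision.

**Lemma 15.** *The set $\hat R$ is closed, and $R$ projects onto $Z$. There is a closed set $\mathbf D$ of pairs (type, token), projecting onto $Z$, with the following properties.*

1. *Each element of $R$ has an edge to and an edge from an element of $R$. The same holds for $\mathbf D$, and its tokens form a connected set.*
2. *Any two elements of $R$ are chained. There is $(\tau_*,(q_*,q'_*))\in\mathbf D$ such that $(\tau_*,q_*)\in R$ and $(\tau_*,q'_*)$ is chained to $(\tau_*,q_*)$.*

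*Proof.* Call a node *$k$-open* if all its proper ancestors are $k$-critical. This depends only on its $(2k+1)$-type. Consider the nodes $x$ for which $[x]_{k+1}$ is a truncation of a member of $Z$. They are $k$-open and $k$-critical. They all have the same set $Y_k$ of types $[y]_k$ of $k$-open descendants, and $Y_k$ contains the truncations of $X$.

By Lemma 14(2), for all $p\in P$ and $\theta\in Y_k$ there is a nonempty path from $p|k$ to some $(\theta,q)$. If $\theta$ is not critical, then $q=\chi(\theta)$. Hence $R$ contains every limit over $Z$ of pairs $(\theta_k,\chi(\theta_k))$, where $\theta_k\in Y_k$ is not critical and $k\to\infty$. Since $R$ is closed by definition, so is $\hat R$.

Such a limit exists. Take a lowest $k$-open and $k$-critical node in the subtree of $x$. The types of these nodes accumulate in $Z$, and by Lemma 14(3) so do the types of suitable children. Thus $R\neq\emptyset$.

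Let $N_k$ be the set of vertices reachable in $G_k$ from truncations of $R$. By Lemma 14(2), we have:

> $(*)$ As $k\to\infty$, every accumulation point of vertices in $N_k$ either lies in $R$ or has the form $(\sigma,\chi(\sigma))$ with $\sigma$ non-critical.

Since $Y_k$ contains the truncations of $Z$, it follows that $R$ projects onto $Z$. By $(*)$ and compactness, for large $k$, the marked rows along a path between critical vertices of $N_k$ are uniformly close to limits of convergent sequences. This yields the claims on edges and chains within $R$.

To construct $\mathbf D$, we find for each $\ell$ a path in a tree, with two different states at each node. The two states at a node are obtained from those at the next node by one marked row. The path passes $|Q|^2+1$ times in succession through all $\ell$-types of $Z$. As $\ell\to\infty$, its marked rows are uniformly close to limits of convergent sequences.

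**Case 1: $P=R$.** For large $k$, let $U,s,t$ witness the criticality of the $2k$-type of a member of $Z$. The ancestors of the hole are $k$-critical. By Lemma 14(1), their values $\mathrm{val}_k$ in $Us$ and $Ut$ differ, while the values off this path agree. Starting at the hole, we can climb through any prescribed finite sequence of types of $Z$, losing one unit of depth per move. The types met on the way accumulate at critical descendant types of $Z$, hence in $Z$. The pairs of all nodes on the path and of their children accumulate in $\hat R$, because $P=R$.

**Case 2: there is $p\in P\setminus R$.** For large $k$ we have $p|k\notin N_k$. Let $x$ represent $p$ as in Lemma 14(2). Let $z$ be a lowest $k$-open node in its subtree whose pair is outside $N_k$. Since $[z]_k\in Y_k$, there is a vertex $([z]_k,q)\in N_k$. So $z$ is $k$-critical, and the pairs of its children are in $N_k$.

Take a path in $G_k$ which runs $|Q|^2+1$ times through the truncations of $R$ and then goes to $([z]_k,q)$. Realize it in a tree, and replace the subtree at its end by the subtree at $z$. The pair of $z$ is reachable from each new pair on the path. So these pairs are outside $N_k$, and the new values differ from the old ones. All pairs of children off the path are in $N_k$, so $(*)$ applies. Moreover, the new values, followed by an edge from $z$ to a child close to $Z$, give approximate chains into $R$.

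**End of the proof.** In both cases, the pigeonhole principle gives a subpath which visits all $\ell$-types of $Z$ and whose two ends have the same $\ell$-type and the same token. Pass to a subsequence in which the set of tokens is constant and the ends converge to some $(\tau_*,(q_*,q'_*))$. Let $\mathbf D$ be the set of accumulation points of the pairs (type, token) on these subpaths. It is closed and projects onto $Z$. It satisfies (1) because the subpaths are approximate cycles.

In Case 1, both $(\tau_*,q_*)$ and $(\tau_*,q'_*)$ lie in $R$. In Case 2, the first lies in $R$ and the second is chained to $R$. This proves (2). ∎

### 3.4 Proof of Proposition 6

Fix $K$. For $\sigma\in X$, let $S(\sigma)$ and $D(\sigma)$ be the fibers of $\hat R$ and $\mathbf D$. They form a label, which is live exactly on $Z$. Since both sets are closed, this labeling is *semicontinuous*: each point has a neighborhood in which all labels lie below its own.

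**Colorings.** Let $\lambda$ be any semicontinuous map from a compact zero-dimensional metric space to a finite poset. We define reduced trees $B(y)$ by induction on $\lambda(y)$. The root has label $\lambda(y)$. Its immediate subtrees are those trees $B'$ with a strictly smaller root label for which $y$ is a limit of points $y'$ with $B(y')=B'$. A *coloring* is a semicontinuous, label-preserving map into a forest.

**Lemma 16.** *Each $y$ has a clopen neighborhood $N$ with a coloring into $B(y)$ which sends $y$ to the root. Moreover, $B(y')$ embeds into $B(y)$ for all $y'\in N$.*

*Proof.* We use induction on $\lambda(y)$. Choose $N$ such that each $y'\in N$ either has label $\lambda(y)$, or has a smaller label and $B(y')$ is an immediate subtree of $B(y)$. In the first case, the immediate subtrees of $B(y')$ are among those of $B(y)$. This gives the embeddings.

Send the points of label $\lambda(y)$ to the root. The other points form an open set. It is a countable disjoint union of clopen sets, each of which has, by induction, a coloring into an immediate subtree. ∎

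By compactness, the whole space has a coloring into the union of the trees $B(y)$. We may prescribe that one given point $y$ is sent to the root of $B(y)$. We can also choose *representatives* $y_f$ for the nodes $f$ of $B(y)$, from the root down. The root is represented by $y$, the tree $B(y_f)$ is the subtree at $f$, and $y_f$ is as close as we wish to the representative of its parent.

Let $F$ be the palette of the trees $B(\sigma)$ for $\sigma\in X$, and let $r\colon X\to F$ be a coloring. We show that $F$ is a $K$-certificate. Its tokens are connected by Lemma 15.

**Blocks.** A *limit block* is a sequence $\kappa=(\sigma_1,\dots,\sigma_\ell)$ of consecutive sibling types in $X$. Either $K\le\ell<2K$, or $\ell<K$ and it comprises all children of its parent. Limit blocks form a compact space. We label $\kappa$ by three items:

- a flag, compared by equality, which tells whether $\ell<K$;
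- the set $\tilde S(\kappa)=\eta(S(\sigma_1)\cdots S(\sigma_\ell))$;
- the set $\tilde D(\kappa)$ of pairs $(h,h')$ for which there are marked rows converging to an edge of $\mathbf D$, and blocks around their marked children converging to $\kappa$, such that these blocks have the $\eta$-values $h$ and $h'$ on the two states of the marked token.

This labeling is semicontinuous, and its poset depends only on $L$. We define $c$ as twice the total number of nodes of all reduced trees over this poset.

Color the limit blocks by a forest $H$, using Lemma 16, and choose representatives. For $\gamma\in H$, let $\langle\gamma\rangle$ be the image under $r$ of its representative. With sufficiently close representatives, $\gamma'\le\gamma$ implies $\langle\gamma'\rangle\le\langle\gamma\rangle$. These words are our listed blocks. By the definitions and Lemma 15(1), they have two properties.

- **(B1)** The $\eta$-values of the fillings of $\langle\gamma\rangle$ form the set $\tilde S_\gamma$.
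- **(B2)** For each position of $\langle\gamma\rangle$ and each token of its color, some filling marked there yields a pair in $\tilde D_\gamma$. Every pair in $\tilde D_\gamma$ arises in this way.

**Outlines.** Let $\tau\in Z$. We consider the rows of children of nodes sufficiently close to $\tau$. A *cut* is an end of the row, or a gap beside a child which is singled out in all these rows by a set of types of some fixed depth. An *outline* is a finite set of cuts, including both ends, at mutual distance at least $K$. If the row has fewer than $K$ children, its only outline consists of the two ends.

A segment between consecutive cuts is *short* if its length is less than $2K$, and *long* otherwise. A *division* of a row refines the outline into blocks, cutting each long segment into lengths between $K$ and $2K-1$.

Suppose that every long segment has two short segments on each side. Then the outline has a monomial.

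- A short segment with no long neighbor determines a triple of limit blocks. Their colors give a fixed symbol.
- A long segment, together with its two neighbors, gives a star $\Omega^*$. Here $\Omega$ consists of the maximal color triples of the limit triples which can be centered there in a division.

Colors $\gamma$ are read as the blocks $\langle\gamma\rangle$. The outline is *finished* if this monomial is flanked.

**Lemma 17.** *Every outline can be refined to a finished one. A prescribed limit block which occurs in divisions of the given outline can be required to occur in divisions of the new one.*

*Proof.* If the ends of the prescribed block are cuts, add them first. Otherwise the block is at unbounded distance from every cut, and no refinement affects it.

Let $I$ be a segment, and let $\mathrm{Col}(I)$ be the set of color triples of all triples of consecutive limit blocks inside $I$. By induction on $|\mathrm{Col}(I)|$, we refine $I$ so that each of its long segments has two short segments on each side, and its flank factors, within $I$.

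An interval of bounded length is simply cut into short segments. The same is done with bounded margins. So the induction also handles any interval whose set $\mathrm{Col}$ becomes smaller after removing such margins.

Let $\Omega$ be the set of maximal members of $\mathrm{Col}(I)$. For $\omega\in\Omega$, the limit triples in $I$ with color $\omega$ form a closed set, and those with color below $\omega$ form an open set. Choose a clopen set $J_\omega$ between the two.

Scan $I$ from the left. Go to the first triple in $J_\omega$ which lies at distance at least $K$ from both ends of the unscanned part, and make its three blocks into segments. Do this for each $\omega\in\Omega$ in turn, and repeat $K$ times. Then do the same from the right. Up to bounded margins, every skipped interval avoids some $J_\omega$, and so the induction applies to it. If a search fails, the same holds for the whole remaining interval, and we are done.

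Otherwise a middle interval remains. If its set $\mathrm{Col}$ is smaller than $\mathrm{Col}(I)$ after removing $K$ positions at each end, use the induction. If not, keep it as a long segment. Every member of $\Omega$ can then be centered in it, so its star is $\Omega^*$. The two scans provide its flank factors. ∎

**Lemma 18.** *The monomial $M$ of a finished outline for $\tau$ is supported for $(a,S(\tau),D(\tau))$, where $a$ is the letter of $\tau$. If $\tau'\in Z$ is close enough to $\tau$, then this outline is also an outline for $\tau'$, and the monomial of any finished refinement for $\tau'$ refines $M$.*

*Proof.* By semicontinuity and compactness, the following holds at a sufficient precision. If three limit blocks are close to the three components of a triple in a division, then their color triple lies below a window of the symbol to which this triple is assigned. This gives the second claim.

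Now take marked rows converging to an edge from $\tau$, go far out in the sequence, and divide the row. Each block without the mark is close to a limit block whose set $\tilde S$ contains its $\eta$-value. Replace it by the word of the color of this limit block, with a filling of the same value, using (B1). If the marked block is also replaced by the word of a nearby limit block, we get an instance of $M$.

For (S1), start from an edge from $(\tau,q)$ into $R$, and treat the marked block like the others. For (S3), start from an edge of $\mathbf D$ leaving $(\tau,d)$, and use the second part of (B2) for the marked block.

For (S2), let $\omega$ be the color of a limit triple centered at the given symbol, and let $p$ lie in its component $\kappa$. By (B2), the given token yields a pair in $\tilde D(\kappa)$. The definition of $\tilde D(\kappa)$ provides marked rows. In them, the blocks around the mark converge to the given limit triple, since sibling types are unique. Choose a division containing these three blocks, and use the given limit triple for them. ∎

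We can now build a rule for $B(\tau)$. Finish an outline for $\tau$. Then, going down the tree, choose each live representative close to that of its parent, and finish the parent's outline for it. Doing this for all live components gives a system.

**Lemma 19.** *Let $\sigma\in Z$ be a child type of $\tau\in Z$, and let $f,g$ be the roots of $B(\tau),B(\sigma)$. For every edge $(\tau',q)\to(\sigma',q')$ with $\tau',\sigma'$ close enough to $\tau,\sigma$, there is an overlay from $(f,B(\tau'),q)$ to $(g,B(\sigma'),q')$. Moreover, (C1) holds.*

*Proof.* Choose a limit block $\kappa$ which contains $\sigma$, say at position $p$, and occurs in divisions of the trivial outline. Choose the colorings so that $r(\sigma)=g$ and $\kappa$ is sent to the root $\gamma$ of $B(\kappa)$. Build a system in which $\kappa$ represents $\gamma$, $\tau$ represents $f$, and the outline for $\tau$ keeps $\kappa$.

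Let $\kappa'$ be the limit block in the same position around $\sigma'$. Recolor a small clopen neighborhood of $\kappa'$ by a fresh copy of $B(\kappa')$, with representatives near $\kappa'$. Form their words by means of $r$, except at position $p$. There we use a coloring of a neighborhood of $\sigma'$ into a fresh copy of $B(\sigma')$. These words satisfy (B1) and (B2). They lie below $\langle\gamma\rangle$ once the fresh colors are replaced by $g$. There are at most $c$ blocks in total.

Build a rule for $B(\tau')$ with this block coloring, starting from the outline for $\tau$ and keeping $\kappa'$. Only finitely many limit triples have $\kappa$ as a component. So a triple with a recolored component is close to one of them, and is recolored only where that triple has $\kappa$. As in Lemma 18, the new root monomial therefore refines $M_f$ after the replacement.

The marked rows of the given edge, divided so as to contain the block near $\kappa'$, provide the marked filling. The embeddings come from Lemma 16.

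For (C1), fix any system built as above. Let $f$ be live with representative $\tau$, and let $q\in S_f$. Take marked rows converging to an edge from $(\tau,q)$ into $R$, and divide them. Along a subsequence, the marked blocks converge to some $\kappa$, and they have a constant value $h\in\tilde S(\kappa)$. Let $\gamma$ be the color of $\kappa$. As $\kappa$ contains a type in $Z$, we have $\tilde D_\gamma\neq\emptyset$. So $\langle\gamma\rangle$ has a live color $g$ at some position $p$.

Repeat the construction with $\tau'=\tau$ and $\kappa'=\kappa$. This time, near $\kappa$, use a fresh copy of the old coloring into $H_\gamma$. Use the old words, with their $p$-th letters moved into a fresh copy of $F_g$. A filling of $\langle\gamma\rangle$ with value $h$ provides the state $q'\in S_g$ and the marked filling. ∎

**Concluding the proof.** Condition (C2) follows from Lemma 19, since every element of $R$ has an incoming edge. For (C3), write $v(\tau,q)=(B(\tau),q)$. By Lemma 15(2), it suffices to show that $v(p')$ is reachable from $v(p)$ whenever $p$ is chained to $p'\in R$.

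The paths of edges of a given length form a compact space. Let $\pi$ be a path of length $m\ge K$. For every sufficiently close path $\pi'$, Lemma 19 gives $m$ consecutive overlays. Hence $\Gamma$ has the edges
$$v(\pi_0)\to v(\pi'_m)\qquad\text{and}\qquad v(\pi'_0)\to v(\pi_m).$$
Apply this to the two halves of a path of length $m\ge2K$. If $\pi'$ and $\pi''$ are both close to it, then $v(\pi''_m)$ is reachable from $v(\pi'_0)$. By compactness, this holds for any two sufficiently close paths $\pi',\pi''$ of length $m$.

Take a very precise chain from $p$ to $p'$. We may assume it is long, since $p'$ is chained to itself. Cut it into pieces of length between $2K$ and $4K$. By compactness, each union of two consecutive pieces is close to a path. Also, the first piece is close to a path starting at $p$, and the last piece to a path ending at $p'$. So each piece is approximated by two close paths. The previous paragraph lets us pass from the beginning of one to the end of the other. Doing so piece by piece leads from $v(p)$ to $v(p')$. ∎

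### 3.5 Proof of Proposition 7

There are finitely many palettes. All conditions on a certificate become stronger as $K$ grows. We may therefore fix a palette, and it suffices to decide two questions:

- whether (C1) holds for all $K$;
- whether there are overlays between two given triples for all $K$.

Indeed, for large $K$, overlays exist exactly between the triples which pass the second test. The edges (E2) and (E3) then correspond to the existence of arbitrarily long paths in a known finite graph. So the eventual graph $\Gamma$ is computable, and (C2) and (C3) can be checked.

Both questions ask for a bounded number of blocks and monomials, and the required refinements between the monomials form a forest. We encode such a family by one word over a fixed alphabet. First write the blocks on parallel tracks. Then write the monomials, using names for the blocks. After each symbol, insert in brackets the factors assigned to it by its immediate refinements, recursively. The nesting depth is bounded.

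The conditions which do not mention $K$ are regular. The order between blocks is read from the tracks. The conditions on fillings depend on a block only through finite regular data. These are the set of $\eta$-values of its fillings, and the collection, over its positions, of the color together with the sets of $\eta$-values on the left and on the right. Given these data, the existence of a suitable instance is a regular property of the monomial.

The conditions which mention $K$ fail for $K=N+1$ exactly in two situations.

- A nonempty side block of some window has length at most $N$.
- On one side of some star $\Omega^*$, consider the longest adjacent factor whose windows all lie below members of $\Omega$. At most $N$ of its positions suffice to meet every subfactor which has a fixed symbol below each $\omega\in\Omega$.

The second description is correct because, in a family of intervals, the maximal number of disjoint members equals the minimal number of points meeting all members. Thus "the word is not a valid encoding, or it fails for $K=N+1$" is a cost monadic sentence. The required family exists for all $K$ if and only if no value of $N$ makes this sentence true on all words. This is decidable by Theorem 2. ∎

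## 4 Conclusion

We have shown that one can decide whether a regular language of finite unranked ordered trees is definable in $\mathrm{FO}^2$ with all four navigational relations, or equivalently in navigational XPath with next-sibling steps. Earlier algorithms for two-variable logic and its two-way temporal counterparts on trees [3, 15] did not allow the child relation.

The proof uses compactness, and we have made no attempt to bound the complexity of the algorithm. It also treats membership only. It would be interesting to decide separation for this logic, and to know whether the decidability of the alternation hierarchy [9, 12] extends from words to trees.
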